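\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\defi}[1]{\textbf{#1}}
\newcommand{\ul}{\underline}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\FB}{\mathbf{FB}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
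\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}

\title[Comparison theorems for curried algebras]{A short proof of the comparison theorems for curried algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam and Snowden proved that modules over the Brauer category are the same as standard representations of the curried symplectic Lie algebra in linear species. We give a short, self-contained proof over any commutative ring. The main observation is that when the source and target of a diagram are disjoint sets, all of its parts, including the through-strands, act by commuting operators. This removes the need for triangular decompositions. The same argument proves their comparison theorems for the curried Witt and Weyl Lie algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

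\subsection{Curried algebras and diagram categories}

Suppose that a Lie algebra is assembled from a vector space $V$ and its dual. An action on $M$ can be rewritten by moving each $V^*$ to the other side of the arrow; for $\fgl(V)$, the result is a map $V \otimes M \to V \otimes M$. The rewritten axioms can be imposed in tensor categories that lack duals. Sam and Snowden \cite{SS2} introduced these \defi{curried algebras} and studied them for the standard linear species $\bV$. Their principal result is the isomorphism of categories
\[
\Mod_{\fB(2\delta)} \cong \Rep_{\delta}(\ul{\fsp}(\bV \oplus \bV^*)),
\]
where $\fB(2\delta)$ is the Brauer category and the subscript $\delta$ prescribes the action of $\ul{\fgl}(\bV)$. They also prove two companion theorems, which match the curried Witt and Weyl Lie algebras with variants of the partition category, and they ask whether their results can be reached with less casework \cite[\S 1.5]{SS2}.

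We prove all three theorems by one short argument, with no restriction on the coefficient ring or the parameters. They appear below as Theorems~\ref{thm:sp}, \ref{thm:witt}, and~\ref{thm:weyl}.

\subsection{Method}

We record a part of a diagram as the formal sum of its outputs minus its inputs. A cup is $i+j$, a cap is $-i-j$, and a through-strand is $j-i$. Gluing parts is then addition: the zigzag relation reads $(-i-j)+(j+k)=k-i$, and a closed loop is $0$. Each part $P$ gives an operator $e_P$, and these obey one rule:
\[
e_Pe_Q=e_Qe_P \quad \text{if $P$ and $Q$ are disjoint}, \qquad
e_Pe_Q=e_{P+Q} \quad \text{if $Q$ feeds into $P$}.
\]
The proof has two steps.
\begin{enumerate}
\item The rule presents the diagram category. Make the source and target of a diagram disjoint, and let it act by the product of the operators of its parts. The order is irrelevant. To compose with one more part $P$, we bring the parts that meet $P$ to the front and absorb them into $e_P$.
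\item The rule is what the curried axioms say. In the symplectic case, the axioms of $\ul{\fgl}$-equivariance and the relations involving a strand all follow from naturality. One short coefficient comparison remains. The Witt and Weyl cases both come from the single formula \eqref{eq:coeff}.
\end{enumerate}

\subsection{Relation to other work}

The proof in \cite{SS2} constructs actions of the upwards and downwards subcategories separately. It glues them by an inductive criterion \cite[\S 3]{SS2}, using the triangular structures from \cite{SS1}, and it carries this out for each category in turn \cite[\S\S 5.3, 6.3, 7.3]{SS2}. Proposition~\ref{prop:pres} replaces all of this. The symplectic case there also passes through a description of arbitrary $\ul{\fgl}$- and $\ul{\fsp}$-structures on a species \cite[\S\S 4.3, 5.2]{SS2}, which Lemmas~\ref{lem:gl} and~\ref{lem:strand} let us avoid.

We use no result of \cite{SS2}, but we take its definitions and several of its ideas. Expanding structure maps into operations and comparing coefficients is its technique. The relations in our rule appear, for the partition category, in \cite[\S 7.3]{SS2}. The idempotents and signs in the proof of Theorem~\ref{thm:weyl} repackage substitutions made in \cite[\S\S 7.2, 7.4]{SS2}.

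Monoidal presentations of the Brauer and partition categories are due to Lehrer--Zhang \cite{LZ} and Comes \cite{Co}; the first is proved by rewriting words, and the second rests on the presentation of the cobordism category. East \cite{Ea} derives both from presentations of the diagram monoids. We do not need these results. The closest precursor of step (a) that we know is in work of Sam--Snowden--Tosteson \cite[\S 3.3]{SST}, where commuting vector fields in unused variables are used to generate a module. Building a category from its connected morphisms is the idea behind Vallette's properads \cite{Va}. Partition diagrams with labels on their parts are also well known; see, for example, \cite{Mo}.

\subsection{Notation and conventions}

We work over a commutative ring $\bk$, and $\delta, \epsilon \in \bk$ are arbitrary. A module over a $\bk$-linear category is a $\bk$-linear functor to $\Mod_{\bk}$. We write $\tau$ for the map exchanging the first two tensor factors. A map $f \colon U \otimes M \to W \otimes M$ induces a map $f_1$ on $U \otimes N \otimes M$ and a map $f_2$ on $N \otimes U \otimes M$, each leaving $N$ alone. Morphisms of representations of a curried algebra are maps commuting with the structure maps. Section numbers in \cite{SS2} refer to the arXiv version of July 2022.

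\subsection{Outline}

We fix notation for species in \S \ref{s:species} and prove the presentation in \S \ref{s:diag}. The Brauer theorem is proved in \S \ref{s:sp}. The companion theorems are in \S \ref{s:weyl}.

\section{Linear species} \label{s:species}

\subsection{$\FB$-modules}

An \defi{$\FB$-module}, or linear species, is a functor from finite sets and bijections to $\bk$-modules. Tensor products are given by
\[
(M \otimes N)(S)=\bigoplus_{S=A \sqcup B} M(A) \otimes N(B).
\]
The species $\bV$ takes the value $\bk$ on singletons and vanishes elsewhere. For each finite set $A$, the module $\Sym(\bV)(A)$ is free on one element $t^A$. The averaging map sends $t^A$ to the sum of all orderings of $A$, which freely generates the divided power module $\Div(\bV)(A)$. We use it to identify $\Div(\bV)$ with $\Sym(\bV)$. On both, the product and coproduct are
\[
m(t^A \otimes t^B)=t^{A \cup B}, \qquad \Delta(t^S)=\sum_{S=A \sqcup B} t^A \otimes t^B.
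\]

\subsection{Blocks and operations}

We identify a finite set with the formal sum of its elements. A \defi{block} is a difference $P=P^+-P^-$ of two disjoint finite sets, its \defi{outputs} $P^+$ and its \defi{inputs} $P^-$. It \defi{applies} to a finite set $X$ if $X+P$ is again a set, that is, if $P^- \subseteq X$ and $P^+ \cap X=\emptyset$.

A pair of blocks $(P,Q)$ is a \defi{chain} at $X$ if $Q$ applies to $X$, $P$ applies to $X+Q$, and $P^+ \cap X=\emptyset$. The only points common to $P$ and $Q$ are then those of $P^- \cap Q^+$. We call their number $r$ the \defi{overlap}. The block $P+Q$ is the union of $P$ and $Q$ with these points erased. If $r=0$, then $(Q,P)$ is a chain at $X$ too.

An \defi{operation} on an $\FB$-module $M$, for a given class of blocks, consists of linear maps
\[
e_P \colon M(X) \to M(X+P),
\]
one for each $P$ in the class and each $X$ to which $P$ applies. These must be natural: $M(\sigma) e_P=e_{\sigma P} M(\sigma)$ for every bijection $\sigma$ defined on $X \cup P^+$. For example, call a block $j-i$ with one input and one output a \defi{strand}. Renaming $i$ as $j$ is a bijection $X \to X+j-i$, and the induced maps $\iota_{j-i}$ form an operation on any $M$.

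\section{Diagram categories} \label{s:diag}

\subsection{The definition}

Let $\cB$ be a class of blocks, $K$ a commutative $\bk$-algebra, and $\tr \colon K \to \bk$ a linear form, taken from one row of the following table. In the last row, $u$ and $v$ are the two coordinate idempotents.
\begin{center}
\smallskip
\begin{tabular}{llll}
\hline
Category $\fG$ & Blocks in $\cB$ & $K$ & $\tr$ \\
\hline
Brauer, $\fB(\delta)$ & two points or none & $\bk$ & $1 \mapsto \delta$ \\
Restricted partition, $\fP^{\res}(\delta)$ & at most one input & $\bk$ & $1 \mapsto \delta$ \\
Partition, $\fP(\delta)$ & all & $\bk$ & $1 \mapsto \delta$ \\
$\fP(\delta) \star \fP(\epsilon)$ & all & $\bk \times \bk$ & $u \mapsto \delta$, $v \mapsto \epsilon$ \\
\hline
\end{tabular}
\smallskip
\end{center}
In each case, if $P,Q \in \cB$ form a chain with positive overlap, then $P+Q \in \cB$.

The objects of $\fG$ are the finite sets. A \defi{diagram} $S \to T$ is a partition of $S \amalg T$ into non-empty parts, each carrying a label from $K$. We view a part as a block with inputs in $S$ and outputs in $T$, and require it to lie in $\cB$. Diagrams are multilinear in their labels, so $\Hom_{\fG}(S,T)$ has one summand $K^{\otimes n}$ for each allowed partition with $n$ parts.

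To compose two diagrams, glue them along the middle set, merge each connected component into one part, multiply its labels, and erase the middle points. A part that becomes empty is replaced by the trace of its label. A bijection gives a diagram of strands labeled $1$, so every $\fG$-module has an underlying $\FB$-module.

When $K=\bk$ the labels can be ignored. In the last row, the diagrams labeled by $u$ and $v$ form a basis. Such a diagram is a $\fP(\delta)$-diagram next to a $\fP(\epsilon)$-diagram, and a composite vanishes unless the two splittings of the middle set agree. This is the definition of $\star$ in \cite[\S 7.3]{SS2}.

\subsection{The presentation}

A reader interested only in the Brauer category may drop all labels in the next proposition.

\begin{proposition} \label{prop:pres}
Extending an $\FB$-module $M$ to a $\fG$-module is equivalent to giving operations $e_P(f)$ on $M$, for $P \in \cB$ and depending linearly on $f \in K$, such that
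\begin{equation} \label{eq:norm}
e_0(f)=\tr(f), \qquad e_{j-i}(1)=\iota_{j-i},
\end{equation}
and such that every chain $(P,Q)$ in $\cB$, with overlap $r$, satisfies
\begin{equation} \label{eq:rule}
e_P(f)\,e_Q(g)=
\begin{cases}
e_Q(g)\,e_P(f) & \text{if $r=0$,} \\
e_{P+Q}(fg) & \text{if $r>0$.}
\end{cases}
\end{equation}
The maps of $\fG$-modules are the maps of $\FB$-modules commuting with these operations.
\end{proposition}

\begin{proof}
For $P \ne 0$, let $\eta_P(f) \colon X \to X+P$ be the diagram that has the part $P$, labeled $f$, and is the identity on $X \setminus P^-$. Put $\eta_0(f)=\tr(f) \cdot \id$. By the composition law, these morphisms are natural and satisfy \eqref{eq:norm} and \eqref{eq:rule}. A $\fG$-module therefore has operations as stated.

If $S \cap T=\emptyset$ and $d \colon S \to T$ has parts $Q_1, \ldots, Q_n$ with labels $g_1, \ldots, g_n$, then
\begin{equation} \label{eq:factor}
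d=\eta_{Q_1}(g_1) \cdots \eta_{Q_n}(g_n).
\end{equation}
Thus the $\eta$'s and the bijections generate $\fG$. This shows that the operations determine the module, and proves the assertion about maps.

Conversely, suppose the operations are given. For a diagram $d \colon S \to T$, identify $S$ and $T$ with disjoint copies and, in the notation of \eqref{eq:factor}, put
\[
E(d)=e_{Q_1}(g_1) \cdots e_{Q_n}(g_n) \colon M(S) \to M(T).
\]
Adjacent factors form a chain with overlap $0$, so their order is irrelevant. The product is multilinear in the labels, so $E$ extends linearly to all morphisms. By naturality, $E(d)$ is independent of the copies chosen, and $E(\rho d \sigma)=M(\rho)E(d)M(\sigma)$ for bijections $\rho$ and $\sigma$. By \eqref{eq:norm}, we have $E(\sigma)=M(\sigma)$.

Let $0 \ne P \in \cB$ apply to $T$, and suppose that $S$ is disjoint from $T \cup P^+$. We claim that
\begin{equation} \label{eq:absorb}
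e_P(f)\,E(d)=E(\eta_P(f)\,d).
\end{equation}
Number the parts of $d$ so that those meeting $P^-$ are $Q_1, \ldots, Q_k$. For $i \le k$, the pair $(P+Q_1+\cdots+Q_{i-1},\,Q_i)$ is a chain at $S+Q_{i+1}+\cdots+Q_n$, since the sets $S, P^+, Q_1^+, \ldots, Q_n^+$ are pairwise disjoint. Its overlap is $\#(P^- \cap Q_i^+)>0$. Applying \eqref{eq:rule} $k$ times gives
\[
e_P(f)\,E(d)=e_{P+Q_1+\cdots+Q_k}(fg_1 \cdots g_k)\; e_{Q_{k+1}}(g_{k+1}) \cdots e_{Q_n}(g_n).
\]
The blocks and labels on the right are exactly those of $\eta_P(f)\,d$. If the first block is $0$, it contributes the trace of its label, as it does in $\fG$. This proves \eqref{eq:absorb}.

Now let $d' \colon T \to U$ be another diagram. To prove $E(d')E(d)=E(d'd)$, we may compose with bijections and assume that $S$, $T$, and $U$ are pairwise disjoint. Factor $d'$ as in \eqref{eq:factor} and apply \eqref{eq:absorb} once for each factor. This gives the equality, so $E$ is a $\fG$-module extending $M$. Finally, \eqref{eq:absorb} with $d$ a bijection gives $E(\eta_P(f))=e_P(f)$.
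\end{proof}

\section{The symplectic Lie algebra} \label{s:sp}

\subsection{The curried algebra}

We recall the definitions from \cite[\S\S 4.1, 4.2, 5.1]{SS2}. An action of $\ul{\fgl}(\bV)$ on $M$ is a map $a \colon \bV \otimes M \to \bV \otimes M$ with $[a_1,a_2]=\tau(a_1-a_2)$. The action on $\bV$ is $\tau$, and the action on a tensor product is the sum of the actions on its factors. The subobject $\Div^2 \bV$ and the quotient $\Sym^2 \bV$ of $\bV \otimes \bV$ inherit actions.

A representation of $\ul{\fsp}(\bV \oplus \bV^*)$ is an $\FB$-module $M$ with maps
\[
a \colon \bV \otimes M \to \bV \otimes M, \qquad b \colon \Div^2 \bV \otimes M \to M, \qquad b' \colon M \to \Sym^2 \bV \otimes M
\]
subject to four axioms:
\begin{enumerate}
\item $a$ is an action of $\ul{\fgl}(\bV)$;
\item $bb_1=bb_2$ and $b'_1b'=b'_2b'$;
\item $b$ and $b'$ are $\ul{\fgl}(\bV)$-equivariant;
\item $b'b-b_1b'_2=(m \otimes 1)(1 \otimes a)(\Delta \otimes 1)$, with $\Delta \colon \Div^2 \bV \to \bV \otimes \bV$.
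\end{enumerate}
It is \defi{$\delta$-standard} if $a$ is the map $a^{\delta}_M$ given, for $x \in M(X)$ and $j \notin X$, by
\begin{equation} \label{eq:std}
a^{\delta}_M(t^j \otimes x)=\delta\, t^j \otimes x+\sum_{i \in X} t^i \otimes \iota_{j-i}\,x.
\end{equation}
These representations form the category $\Rep_{\delta}(\ul{\fsp}(\bV \oplus \bV^*))$.

\subsection{In species}

Naturality disposes of several conditions on each side of the comparison.

\begin{lemma} \label{lem:gl}
If $a=a^{\delta}_M$, then axioms {\rm (a)} and {\rm (c)} hold for any maps of $\FB$-modules $b$ and $b'$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:std} uses only bijections, so every map of $\FB$-modules commutes with $a^{\delta}$. Splitting the sum over $i$ gives $a^{\delta}_{N \otimes M}=a^0_N+a^{\delta}_M$. Since $a^0_{\bV}=\tau$, the actions on $\bV \otimes \bV$, $\Div^2 \bV$, and $\Sym^2 \bV$ are $a^0$. Hence the sources and targets of $b$ and $b'$ all carry $a^{\delta}$, which gives (c).

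The map $a$ is itself a map of $\FB$-modules, so $a_2$ commutes with $a^{\delta}_{\bV \otimes M}=\tau+a_1$. Thus $[a_1,a_2]=a_2\tau-\tau a_2=\tau(a_1-a_2)$, which is (a).
\end{proof}

\begin{lemma} \label{lem:strand}
Let $K=\bk$, and let $e$ be an operation satisfying \eqref{eq:norm}. Then \eqref{eq:rule} holds for every chain $(P,Q)$ in which $P$ or $Q$ is zero or a strand.
\end{lemma}

\begin{proof}
A zero block acts by a scalar and has overlap $0$. Suppose that the chain is at $X$ and contains the strand $j-i$, and let $\sigma$ transpose $i$ and $j$.

If $P=j-i$, then $e_Pe_Q=M(\sigma)e_Q=e_{\sigma Q}M(\sigma)$. When $r=0$, we have $\sigma Q=Q$, and the last factor is $e_P$. When $r=1$, we have $\sigma Q=P+Q$, and $\sigma$ is the identity on $X$.

If $Q=j-i$, then $e_Pe_Q=e_PM(\sigma)=M(\sigma)e_{\sigma P}$. When $r=0$, we have $\sigma P=P$, and the first factor is $e_Q$. When $r=1$, we have $\sigma P=P+Q$, and $\sigma$ is the identity on $X+P+Q$.
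\end{proof}

\subsection{The comparison theorem}

We can now prove the main theorem.

\begin{theorem} \label{thm:sp}
There is an isomorphism of categories
\[
\Mod_{\fB(2\delta)} \cong \Rep_{\delta}(\ul{\fsp}(\bV \oplus \bV^*))
\]
that is the identity on underlying $\FB$-modules.
\end{theorem}

\begin{proof}
Fix an $\FB$-module $M$ and put $a=a^{\delta}_M$. Below, $A$ and $B$ are two-element sets and $x \in M(X)$. The Brauer blocks are the cups $B$, the caps $-A$, the strands, and $0$. Condition \eqref{eq:norm} prescribes $e_{j-i}=\iota_{j-i}$ and $e_0=2\delta$. Operations for cups and caps are the same as maps $b$ and $b'$, via
\[
b(t^B \otimes x)=e_B\,x, \qquad b'(x)=\sum_{A \subseteq X} t^A \otimes e_{-A}\,x.
\]
A map of $\FB$-modules commutes with $e$ exactly when it commutes with $b$ and $b'$. By Proposition~\ref{prop:pres} and the two lemmas, it remains to match axioms (b) and (d) with \eqref{eq:rule} for chains of cups and caps.

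Axiom (b) says that disjoint cups commute and that disjoint caps commute. This is \eqref{eq:rule} for two cups and for two caps.

For (d), let $B=\{j,k\}$, so that $\Delta(t^B)=t^j \otimes t^k+t^k \otimes t^j$. By \eqref{eq:std}, the right side of (d) sends $t^B \otimes x$ to
\[
2\delta\, t^B \otimes x+\sum_{i \in X} \big( t^{\{i,j\}} \otimes \iota_{k-i}\,x+t^{\{i,k\}} \otimes \iota_{j-i}\,x \big)
=\sum_{\substack{A \subseteq X \cup B \\ A \cap B \ne \emptyset}} t^A \otimes e_{B-A}\,x.
\]
The left side sends it to
\[
\sum_{A \subseteq X \cup B} t^A \otimes e_{-A}e_B\,x-\sum_{A \subseteq X} t^A \otimes e_Be_{-A}\,x.
\]
Thus (d) says that $e_{-A}e_B$ equals $e_Be_{-A}$ if $A \cap B=\emptyset$, and equals $e_{B-A}$ otherwise. This is \eqref{eq:rule} for the chains $(-A,B)$. A chain $(B,-A)$ has overlap $0$, so it gives the same equation as its reverse.
\end{proof}

The formulas for $b$ and $b'$ show that this isomorphism is the functor $\Phi$ of \cite[\S 5.4]{SS2}.

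\section{The Witt and Weyl Lie algebras} \label{s:weyl}

\subsection{The curried algebras}

We recall the definitions from \cite[\S\S 6.1, 7.1]{SS2}, written in the basis $t^A$. Given $a \colon \Sym(\bV) \otimes M \to \Sym(\bV) \otimes M$, put
\[
a'(t^B \otimes t^D \otimes x)=(m \otimes 1 \otimes 1)(1 \otimes \Delta \otimes 1) \sum_{Z \subseteq D} t^Z \otimes a(t^{(B \cup D) \setminus Z} \otimes x).
\]
The map $a$ is a representation of the \defi{curried Weyl Lie algebra} $\ul{\fa}(\bV \oplus \bV^*)$ if
\begin{equation} \label{eq:weyl}
[a_1,a_2]=a'-\tau a' \tau.
\end{equation}

A representation of the \defi{curried Witt algebra} $\ul{W}(\bV)$ is a map $a$ with image in $\bV \otimes M$ that satisfies the same equation with $a'$ replaced by
\[
t^B \otimes t^D \otimes x \mapsto \sum_{j \in D} t^j \otimes a(t^{(B \cup D) \setminus j} \otimes x).
\]
For such an $a$, this map is the component of $a'$ in $\bV \otimes \bV \otimes M$, as only terms with $\#Z=1$ contribute to that component. So the Witt axiom is the component of \eqref{eq:weyl} in $\bV \otimes \bV \otimes M$.

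In either case, $a$ is \defi{$\delta$-standard} if its component $\bV \otimes M \to \bV \otimes M$ is $a^{\delta}_M$. In the Weyl case, it has \defi{central character} $\chi \in \bk$ if its component $M \to M$ is the scalar $\chi$. We indicate these conditions by writing $\Rep_{\delta}$ and $\Rep^{\chi}_{\delta}$.

\subsection{In species}

For $x \in M(X)$ and $B$ disjoint from $X$, write
\[
a(t^B \otimes x)=\sum_{A \subseteq X \cup B} t^A \otimes \phi_{A,B}\,x, \qquad \phi_{A,B} \colon M(X) \to M(X+B-A).
\]
The points of $A \cap B$ lie in neither $X$ nor $X+B-A$, so by naturality only their number matters. We record it with a variable $z$, writing
\[
\phi_{A,B}=\phi_{B-A}(z^{\#(A \cap B)}).
\]
Giving $a$ is thus the same as giving operations $\phi_P(f)$, for all blocks $P$, depending linearly on $f \in \bk[z]$. A map of $\FB$-modules commutes with $a$ exactly when it commutes with them. The map $a$ is $\delta$-standard when $\phi_{j-i}(1)=\iota_{j-i}$ and $\phi_0(z)=\delta$, and it has central character $\chi$ when $\phi_0(1)=\chi$.

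Let $X$, $B$, $D$ be pairwise disjoint, and let $A$, $C$ be disjoint subsets of their union. Put
\begin{gather*}
P=B-A, \qquad Q=D-C, \\
p=\#(A \cap B), \quad q=\#(C \cap D), \quad r=\#(A \cap D), \quad s=\#(B \cap C),
\end{gather*}
and let $h_{r,s}=(1+z)^rz^s-z^r(1+z)^s$.

\begin{proposition}
On $t^B \otimes t^D \otimes M(X)$, the coefficient of $t^A \otimes t^C$ in \eqref{eq:weyl} is the equation
\begin{equation} \label{eq:coeff}
[s=0]\,\phi_P(z^p)\phi_Q(z^q)-[r=0]\,\phi_Q(z^q)\phi_P(z^p)=\phi_{P+Q}(z^{p+q}h_{r,s}),
\end{equation}
where a term is omitted if its bracketed condition fails.
\end{proposition}

\begin{proof}
The map $a_2$ produces $t^C$ only when $C \subseteq X \cup D$, that is, when $s=0$. In that case the coefficient in $a_1a_2$ is $\phi_{A,B}\phi_{C,D}$. The coefficient in $a'$ is
\[
\sum_{Z \subseteq A \cap D} \phi_{(A \cup C) \setminus Z,\,(B \cup D) \setminus Z}
=\sum_{Z \subseteq A \cap D} \phi_{P+Q}(z^{p+q+r+s-\#Z})
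=\phi_{P+Q}\big(z^{p+q+s}(1+z)^r\big).
\]
Exchanging $(A,B)$ with $(C,D)$ gives the coefficients in $a_2a_1$ and $\tau a' \tau$.
\end{proof}

If $s=0$, then $(P,Q)$ is a chain at $X$ with overlap $r$. Every chain arises in this way, with any $p,q \ge 0$: adjoin the same $p$ new points to $P^-$ and $P^+$ to get $A$ and $B$, and $q$ further points to $Q^-$ and $Q^+$ to get $C$ and $D$. Exchanging $(A,B)$ with $(C,D)$ swaps $r$ and $s$ and negates both sides of \eqref{eq:coeff}. The equations \eqref{eq:coeff} with $rs=0$ therefore say that all chains satisfy
\begin{equation} \label{eq:chain}
\phi_P(z^p)\phi_Q(z^q)=
\begin{cases}
\phi_Q(z^q)\phi_P(z^p) & \text{if $r=0$,} \\
\phi_{P+Q}(z^{p+q}h_{r,0}) & \text{if $r>0$.}
\end{cases}
\end{equation}

\subsection{The comparison theorems}

Both isomorphisms below are the identity on underlying $\FB$-modules.

\begin{theorem} \label{thm:witt}
The categories $\Mod_{\fP^{\res}(\delta)}$ and $\Rep_{\delta}(\ul{W}(\bV))$ are isomorphic.
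\end{theorem}

\begin{proof}
A map $a$ with image in $\bV \otimes M$ amounts to an operation $e_P=\phi_P(z^{1-\#P^-})$ for the blocks with at most one input. It is $\delta$-standard exactly when \eqref{eq:norm} holds. The Witt axiom is \eqref{eq:coeff} for $\#A=\#C=1$, so $r,s \le 1$. The equations with $r=s=1$ read $0=0$. The others are \eqref{eq:chain} with $p=1-\#P^-$ and $q=1-\#Q^-$. If $r=1$, then $p=0$, $h_{1,0}=1$, and $P+Q$ has the same inputs as $Q$, so the right side is $e_{P+Q}$. Thus the Witt axiom is \eqref{eq:rule}, and Proposition~\ref{prop:pres} applies.
\end{proof}

\begin{theorem} \label{thm:weyl}
The categories $\Mod_{\fP(\delta) \star \fP(\epsilon)}$ and $\Rep^{\delta-\epsilon}_{\epsilon}(\ul{\fa}(\bV \oplus \bV^*))$ are isomorphic.
\end{theorem}

\begin{proof}
For $r,s>0$, the left side of \eqref{eq:coeff} is zero and $h_{r,s}$ is a multiple of $h_{2,1}=z(1+z)$. Moreover, $\phi_R(z^ph_{2,1})=0$ is one of these equations for every block $R$ and every $p \ge 0$. Indeed, take disjoint sets $I$, $J$, $L$ of new points, of sizes $p$, $2$, $1$, and put
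\[
A=R^- \cup I \cup J, \qquad B=R^+ \cup I \cup L, \qquad C=L, \qquad D=J.
\]
So the equations with $r,s>0$ say exactly that each $\phi_R$ factors through $K=\bk[z]/(z+z^2)$.

We have $K=\bk \times \bk$, with coordinate idempotents $u=1+z$ and $v=-z$. Put $w=u-v$. Then $w^2=1$, and $h_{r,0}=u-(-1)^rv=w^{r+1}$ for $r>0$. Make the invertible substitution
\[
e_P(f)=\phi_P(w^{1+\#P^-}f).
\]
Since $\#(P+Q)^-=\#P^-+\#Q^--r$, this turns \eqref{eq:chain}, extended bilinearly, into \eqref{eq:rule}. Finally,
\[
e_{j-i}(1)=\phi_{j-i}(1), \qquad e_0(u)=\phi_0(1)+\phi_0(z), \qquad e_0(v)=\phi_0(z).
\]
Hence \eqref{eq:norm}, with $\tr(u)=\delta$ and $\tr(v)=\epsilon$, says that $a$ is $\epsilon$-standard with central character $\delta-\epsilon$. Proposition~\ref{prop:pres} completes the proof.
\end{proof}

\begin{remark}
Take $\epsilon=0$ and require $\phi_P(z)=0$ for all $P$; this is the condition $\omega=0$ of \cite[\S 7.4]{SS2}. It says that $e$ factors through $K/(v)=\bk$, where $\tr(1)=\delta$. By Proposition~\ref{prop:pres}, these representations are exactly the $\fP(\delta)$-modules, which recovers the corollary stated there.
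\end{remark}

\end{document}
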